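\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\par\noindent{\bf Remark:}}{\par}
\newcommand{\alg}[2]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\begin{center}\textbf{#1}\end{center}#2\end{minipage}}\end{center}}

\begin{document}

\title{Low-High Orders and Many Independent Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many independent spanning trees does high connectivity guarantee? Georgiadis and Tarjan showed that every flow graph has two, and that a low-high order certifies their independence. Itai and Zehavi conjectured that a $\kappa$-connected undirected graph has $\kappa$. The best general bound known for an $n$-vertex graph has been $\Omega(\kappa/\log^2 n)$.

We improve this to $\Omega(\kappa/\log(2n/\kappa))$, which is within a constant factor of the conjecture when $\kappa=\Omega(n)$. Every two of our trees are strongly independent and come with a low-high order. The same construction partitions any $\kappa$-connected graph into $\Omega(\kappa/\log n)$ connected dominating sets. This matches a known upper bound. For directed flow graphs we obtain $\Omega(\kappa^2/(n\log(2n/\kappa)))$ trees. All the constructions take expected polynomial time.
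\end{abstract}

\section{Introduction}
\label{sec:intro}

A spanning tree lets a source reach every vertex of a network, but one failed vertex can cut off most of the tree. Menger's theorem supplies disjoint routes to each single destination. It is much harder to organize the routes to all destinations into a few trees.

A \emph{flow graph} is a directed graph in which all vertices can be reached from a start vertex $s$. It is \emph{$\kappa$-connected} if every $v\ne s$ is the end of $\kappa$ internally disjoint paths from $s$. Two spanning trees of a $2$-connected flow graph, both rooted at $s$, are \emph{independent} if their paths to any vertex $v$ meet only in $s$ and $v$. They are \emph{strongly independent} if, in addition, any two distinct vertices can be reached by paths that meet only in $s$, one path in each tree.

Whitty~\cite{whitty} proved that a $2$-connected flow graph has two strongly independent spanning trees. Plehn~\cite{plehn} and Cheriyan and Reif~\cite{cr} derived such trees from a vertex numbering. Georgiadis and Tarjan~\cite{gt} generalized the numbering to a \emph{low-high order}, extended the theorem to all flow graphs by allowing the paths to share dominators, and gave linear-time constructions. They end by discussing what happens with more than two trees, which is our subject.

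Frank conjectured that $\kappa$-connectivity gives $\kappa$ independent trees in a directed graph. Huck showed that this is false for every $\kappa\ge3$~\cite{huck95} but true for acyclic graphs~\cite{huck99}. For undirected graphs the statement is the Itai--Zehavi conjecture~\cite{ir,zi}. It has been proved for $\kappa\le4$~\cite{ir,cm,zi,cly}, and it remains open for larger $\kappa$ (see~\cite{clt}). It holds for binomial random graphs over a wide range of densities, and approximately for pseudorandom graphs~\cite{dfkpy,hlmpw}.

For arbitrary undirected graphs the best known bound comes from \emph{connected dominating sets}: disjoint sets of this kind can serve as the interiors of independent trees. Censor-Hillel, Ghaffari, Giakkoupis, Haeupler, and Kuhn~\cite{cgghk} found $\Omega(\kappa/\log^2n)$ disjoint such sets in every $\kappa$-connected graph with $n$ vertices. Censor-Hillel, Ghaffari, and Kuhn~\cite{cgk} gave graphs with only $O(\kappa/\log n)$. Thus one logarithm separates the known bounds for dominating sets, and the other is a barrier for any method that uses them alone.

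We remove the first logarithm and reduce the second. We prove that every $\kappa$-connected undirected graph has
\[
\Omega\!\left(\frac{\kappa}{\log(2n/\kappa)}\right)
\]
pairwise strongly independent spanning trees with any given root (Theorem~\ref{thm:main}). This passes the dominating-set barrier when $\kappa=n^{1-o(1)}$, and it is linear in $\kappa$ when $\kappa=\Omega(n)$. We also prove that the vertices can be partitioned into $\Omega(\kappa/\log n)$ connected dominating sets (Theorem~\ref{thm:cds}), which is optimal by~\cite{cgk}. For $\kappa$-connected flow graphs we obtain $\Omega(\kappa^2/(n\log(2n/\kappa)))$ pairwise strongly independent trees (Theorem~\ref{thm:directed}), so Frank's conjecture holds up to a constant factor when $\kappa=\Omega(n)$. We know of no earlier connectivity bound that gives many independent trees in general flow graphs. We do not prove the Itai--Zehavi conjecture, and our bounds give nothing new when $\kappa=O(\log n)$.

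The main idea is a way of coloring vertices in pairs. Suppose a cut is crossed only by a matching of $\kappa$ edges, and the vertices independently receive one of $k$ colors. A given color then appears at both ends of only $\kappa/k^2$ of these edges on average. We instead let some vertices copy the color of a neighbor, which raises the count to order $\kappa/k$. A vertex can copy only one neighbor, but it may lie on many cuts. We show that a single distribution on the neighbors of each vertex serves all cuts at once.

Three ingredients come from earlier work. The reduction lemma for element connectivity is due to Hind and Oellermann~\cite{ho}; Cheriyan and Salavatipour~\cite{cs} combined it with random coloring to pack Steiner trees (see also~\cite{ck}). Merging the components of a random dominating set in rounds is the method of~\cite{cgk,cgghk}. Reaching an undominated vertex through an unused neighbor is the idea behind the ``nice collections'' of Dragani\'c et al.~\cite{dfkpy}.

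Five sections follow. Section~\ref{sec:cores} extends low-high orders to many trees and builds such trees from disjoint sets that are almost dominating. Section~\ref{sec:weights} constructs the distributions used for copying. Sections~\ref{sec:undirected} and~\ref{sec:directed} find the required sets in undirected graphs and in flow graphs, respectively. Section~\ref{sec:remarks} gives applications and open problems.

\section{Cores, Low-High Orders, and Strongly Independent Spanning Trees}
\label{sec:cores}

\subsection{Terminology}

All graphs are finite and have no loops or parallel arcs or edges. The vertex set is $V$, and $n=|V|$. A flow graph has no arcs entering $s$. We regard an undirected graph with a chosen root $s$ as a flow graph by directing each edge both ways and discarding the arcs entering $s$. In both settings $\kappa$-connectivity implies $n>\kappa$. We write $G[S]$ for the subgraph induced by $S$. In an undirected graph, $N[S]$ consists of $S$ and all its neighbors, and $S$ is \emph{dominating} if $N[S]=V$. If $T$ is a tree rooted at $s$, then $T[s,v]$ is its path from $s$ to $v$.

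\subsection{Low-high systems}

Let $T_1,\dots,T_k$ be spanning trees of a flow graph, rooted at $s$, and let $p_i(v)$ be the parent of $v$ in $T_i$. The trees form a \emph{low-high system} if $p_1(v),\dots,p_k(v)$ are distinct for each $v\ne s$, and for each pair $i<j$ there is a total order of $V\setminus\{s\}$ in which every $v$ satisfies
\begin{equation}
\label{eq:lh}
\bigl(p_i(v)=s \text{ or } p_i(v)<v\bigr)\quad\text{and}\quad\bigl(p_j(v)=s \text{ or } v<p_j(v)\bigr).
\end{equation}
With $s$ placed first, each of these orders is a low-high order of the flat dominator tree in the sense of~\cite{gt}. The next lemma is the flat case of their argument.

\begin{lemma}
\label{lem:lh}
The trees of a low-high system are arc-disjoint and pairwise strongly independent.
\end{lemma}
\begin{proof}
The trees are arc-disjoint because each vertex has distinct parents. Fix $i<j$ and the corresponding order. Apart from $s$, the path $T_i[s,v]$ contains only vertices that are at most $v$, and $T_j[s,w]$ contains only vertices that are at least $w$. Hence the paths meet only in $s$ if $v<w$, and only in $s$ and $v$ if $v=w$.
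\end{proof}

\subsection{Construction of a low-high system from cores}

A \emph{core} is a set $S\subseteq V\setminus\{s\}$ whose vertices are all reachable from $s$ in $G[S\cup\{s\}]$. It \emph{covers} $v$ if $v\in S$ or $v$ has an in-neighbor in $S$. Given disjoint cores $S_1,\dots,S_k$, we call a vertex \emph{free} if it is not $s$ and lies in none of them.

\alg{Algorithm 1: Construction of $k$ Spanning Trees from $k$ Disjoint Cores}{
Fix a total order $\prec$ on $V$. For $i=1,\dots,k$ in turn, choose a spanning tree of $G[S_i\cup\{s\}]$ rooted at $s$. Extend it to $T_i$ by giving each remaining vertex $v$ a parent as follows.
\begin{description}
\item[Case 1:] $S_i$ covers $v$. Let $p_i(v)$ be an in-neighbor of $v$ in $S_i$.
\item[Case 2:] $S_i$ does not cover $v$. Let $p_i(v)$ be the $\prec$-first free in-neighbor of $v$ that is covered by $S_i$ and differs from $p_1(v),\dots,p_{i-1}(v)$.
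\end{description}}

\begin{theorem}
\label{thm:cores}
Suppose each of the disjoint cores $S_1,\dots,S_k$ covers all but at most $b$ vertices of $V\setminus\{s\}$, and each vertex other than $s$ has at least $b+k$ free in-neighbors. Then Algorithm 1 produces a low-high system of $k$ trees.
\end{theorem}
\begin{proof}
Case 2 rules out at most $b+k-1$ free in-neighbors, so it always finds a parent. That parent is itself attached to $S_i$ by Case 1, so $T_i$ is a spanning tree. The parents of a vertex $v$ are distinct: the cores are disjoint, $p_i(v)=s$ only if $v\in S_i$, and Case 2 never repeats a free vertex.

Fix $i<j$. Arrange $V\setminus\{s\}$ in five consecutive blocks, where blocks 2--4 contain only vertices outside $S_i\cup S_j$:
\begin{enumerate}
\item $S_i$, with parents in $T_i$ before their children;
\item the vertices covered by $S_i$ but not by $S_j$;
\item the vertices covered by both cores or by neither;
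\item the vertices covered by $S_j$ but not by $S_i$;
\item $S_j$, with parents in $T_j$ after their children.
\end{enumerate}
In block 3, first order the vertices covered by both cores according to $\prec$. Then insert each vertex $v$ covered by neither core directly after $p_i(v)$ if $p_i(v)$ is in block 3, and at the front of block 3 otherwise.

We check~\eqref{eq:lh}. If $v$ is in block 1, then $p_i(v)$ is $s$ or an earlier vertex, and $p_j(v)$ is free or in $S_j$, so it is in a later block. If $v$ is in block 2, then $p_i(v)$ is in block 1, and $p_j(v)$ is free and covered by $S_j$, so it is in block 3 or 4. Blocks 5 and 4 are symmetric to these. A vertex of block 3 that is covered by both cores has its parents in blocks 1 and 5.

Finally, let $v$ be covered by neither core. Then $p_i(v)$ is in block 2 or 3, and $p_j(v)$ is in block 3 or 4. The placement of $v$ satisfies~\eqref{eq:lh} unless both parents are in block 3 and $p_j(v)\prec p_i(v)$. This cannot happen. If $p_j(v)$ is in block 3, it is covered by $S_i$, so it was eligible when Case 2 chose $p_i(v)$. Hence $p_i(v)\prec p_j(v)$.
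\end{proof}

\section{A Weighting That Crosses Every Cut}
\label{sec:weights}

In this section and the next, graphs are undirected. Let $H$ be a graph with a set of pairwise nonadjacent \emph{terminals}. We call $H$ \emph{$\kappa$-robust} if no set of fewer than $\kappa$ nonterminals separates two terminals. The following is a form of the reduction lemma of Hind and Oellermann~\cite{ho}. The proof is short, so we give it.

\begin{lemma}
\label{lem:forest}
If $H$ is $\kappa$-robust, there is a forest $F$ of edges between nonterminals such that $H$ stays $\kappa$-robust when all other edges between nonterminals are deleted.
\end{lemma}
\begin{proof}
Let $e$ be an edge between nonterminals. We first show that $H-e$ or the contraction $H/e$ is $\kappa$-robust. Suppose neither is. Then the vertices of $H$ have partitions $(A,W,B)$ and $(A',W',B')$ such that each of $A,B,A',B'$ contains a terminal, $W$ and $W'$ contain no terminals, and:
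\begin{itemize}
\item $|W|\le\kappa-1$, and no edge other than $e$ joins $A$ and $B$;
\item $|W'|\le\kappa$, both ends of $e$ are in $W'$, and no edge joins $A'$ and $B'$.
\end{itemize}
For the second partition, note that a small separator of $H/e$ must contain the contracted vertex, since $H$ is $\kappa$-robust.

After exchanging $A'$ and $B'$ if necessary, both $A\cap A'$ and $B\cap B'$ contain terminals. Neither set contains an end of $e$. Their outside neighbors therefore lie in
\[
(A\cap W')\cup(W\cap A')\cup(W\cap W')\quad\text{and}\quad(B\cap W')\cup(W\cap B')\cup(W\cap W'),
\]
respectively. Each of these two sets consists of nonterminals and separates two terminals of $H$. Their sizes sum to $|W|+|W'|\le2\kappa-1$, a contradiction.

Now use induction on the number of edges between nonterminals. If $H-e$ is $\kappa$-robust, take its forest. Otherwise take the forest for $H/e$, lift its edges to $H$, and add $e$. The result is a forest. Given fewer than $\kappa$ nonterminals of $H$, any two terminals are joined in the reduced copy of $H/e$ by a path avoiding their images. This path lifts to the reduced copy of $H$, using $e$ if needed.
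\end{proof}

A \emph{weighting} of $G$ assigns a number $w(u,a)\ge0$ to each ordered pair of adjacent vertices so that $\sum_a w(u,a)\le1$ for all $u$. For disjoint sets $X$ and $Y$, let $w(X,Y)$ be the total weight of the pairs with one vertex in each set, counting both directions. From now on $\varepsilon=1/500$.

\begin{theorem}
\label{thm:weights}
Let $G$ be $\kappa$-connected, with $\kappa\ge10$. There is a weighting $w$ such that $w(X,Y)\ge\varepsilon\kappa$ for every partition $(X,Z,Y)$ of $V$ with $|X|,|Y|\ge\kappa/5$ and $|Z|\le\varepsilon\kappa$.
\end{theorem}
\begin{proof}
For each vertex $u$, fix a set $\Gamma(u)$ of exactly $\kappa$ neighbors. Let $w_0(u,a)=1/\kappa$ if $a\in\Gamma(u)$, and $w_0(u,a)=0$ otherwise.

Form a random set $R$ by including each vertex independently with probability $10/\kappa$. For each $r\in R$, add to $G$ a new terminal $r^*$ adjacent to $\Gamma(r)$. Deleting fewer than $\kappa$ old vertices leaves $G$ connected and leaves every terminal a neighbor. Hence the new graph is $\kappa$-robust. Choose a forest $F\subseteq G$ by Lemma~\ref{lem:forest}, and root each of its trees. Let $w_1(u,a)$ be the probability that $a$ is the parent of $u$ in $F$. Both $w_0$ and $w_1$ are weightings. We take $w=(w_0+w_1)/2$.

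Fix $(X,Z,Y)$. We are done if $w_0(X,Y)\ge2\varepsilon\kappa$, so assume otherwise. Let $\Gamma'(r)=\Gamma(r)\cap Y$ for $r\in X$, and $\Gamma'(r)=\Gamma(r)\cap X$ for $r\in Y$. Then
\[
\sum_{r\in X\cup Y}|\Gamma'(r)|=\kappa\,w_0(X,Y)<2\varepsilon\kappa^2.
\]
The set $R$ misses $X$ with probability at most $e^{-2}$, and the same holds for $Y$. It meets $Z$ with probability at most $10\varepsilon$. By Markov's inequality, $\sum_{r\in R\setminus Z}|\Gamma'(r)|>\kappa/4$ with probability at most $80\varepsilon$. Since $2e^{-2}+90\varepsilon<1/2$, with probability at least $1/2$ none of these four events occurs.

Consider such an outcome, and let $f$ be the number of edges of $F$ between $X$ and $Y$. In the graph formed by $F$ and the terminal edges, delete $Z$, the sets $\Gamma'(r)$ for $r\in R$, and one end of each of these $f$ edges. This separates the terminals $r^*$ with $r\in X$ from those with $r\in Y$, and both kinds exist. The graph is $\kappa$-robust, so $\varepsilon\kappa+\kappa/4+f\ge\kappa$, which gives $f\ge\kappa/2$.

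The expected number of edges of $F$ between $X$ and $Y$ is $w_1(X,Y)$. Hence $w_1(X,Y)\ge\kappa/4$, and $w(X,Y)\ge\kappa/8\ge\varepsilon\kappa$.
\end{proof}

\begin{remark}
We never need the values of $w$, only samples from the rows $w(u,\cdot)$. A sample takes polynomial time. With probability $1/2$, return a uniform member of $\Gamma(u)$. Otherwise draw a fresh set $R$, compute $F$ by testing robustness with maximum flows, and return the parent of $u$ if it has one.
\end{remark}

\section{Cores in Undirected Graphs}
\label{sec:undirected}

\subsection{Coloring by leaders and followers}

Let $G$ be $\kappa$-connected. Let $t$ be a positive integer with $12t\le\kappa$, and put $k=\lfloor\kappa/(12t)\rfloor$. Let $w$ be the weighting of Theorem~\ref{thm:weights}.

\alg{Algorithm 2: Construction of $k$ Disjoint Color Classes}{
\begin{description}
\item[Step 1:] Each vertex $v$ independently chooses exactly one of the following states.
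\begin{itemize}
\item For $1\le i\le k$ and $0\le j\le t+1$, it is an \emph{$(i,j)$-leader} with probability $t/\kappa$ if $j\in\{0,t+1\}$, and with probability $1/\kappa$ otherwise.
\item For each neighbor $a$, it \emph{follows} $a$ with probability $w(v,a)/4$.
\item With the remaining probability it is \emph{idle}.
\end{itemize}
\item[Step 2:] For each $i$ and $j$, give color $i$ to every $(i,j)$-leader and to every vertex that follows one. Leave all other vertices uncolored.
\end{description}}

The leader states have total probability $3kt/\kappa\le1/4$, and the follower states have total probability at most $1/4$. Thus the distribution is well defined, and each vertex is idle with probability at least $1/2$. For the analysis we let the state of each vertex be determined by its own uniform random number in $[0,1]$. This allows us to pass to a subevent of any smaller probability.

Call a set $C$ \emph{wide} if $G[C]$ is connected and $|V\setminus N[C]|\le\kappa/4$. We fix a color $i$ and grow a wide set of that color in rounds. Let $L_j$ be the set of $(i,j)$-leaders. Put $S_0=L_0$ and $U=V\setminus N[S_0]$. For $1\le j\le t$, obtain $S_j$ from $S_{j-1}$ by adding $L_j\setminus U$ and all followers of vertices in $L_j\setminus U$. Every vertex of $S_j$ has color $i$. Each added leader has a neighbor in $S_0$, so every component of $G[S_j]$ contains a component of $G[S_{j-1}]$.

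The \emph{history} after round $j$ consists of $L_0,\dots,L_j$ and $S_0,\dots,S_j$. The event that a specified history occurs says, of each vertex separately, that its state lies in a certain set. Hence the states remain independent given the history. For a vertex outside $S_j\cup U$, the only states excluded are being an $(i,j')$-leader with $j'\le j$ and following certain vertices of $S_j$. We conclude:
\begin{itemize}
\item[$(*)$] Given the history after round $j$, the states are independent. If $v,a\notin S_j\cup U$, then $v$ follows $a$ with probability at least $w(v,a)/4$, and for each $j'>j$ it is an $(i,j')$-leader with at least its original probability.
\end{itemize}

\begin{lemma}
\label{lem:merge}
Let $1\le j\le t$. Fix a history after round $j-1$ with $|U|\le\varepsilon\kappa/4$, and let $C$ be a component of $G[S_{j-1}]$ that is not wide. With conditional probability at least $\varepsilon/10$, round $j$ joins $C$ to another component of $G[S_{j-1}]$.
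\end{lemma}
\begin{proof}
Write $S=S_{j-1}$. Let $D$ be the set of vertices outside $S\cup U$ that have neighbors in both $C$ and $S\setminus C$. It suffices that some vertex of $D$ be an $(i,j)$-leader. If $|D|\ge\varepsilon\kappa/4$, then by $(*)$ this has probability at least $1-e^{-\varepsilon/4}\ge\varepsilon/10$.

Assume therefore that $|D|<\varepsilon\kappa/4$, and put
\[
Z_0=U\cup D,\qquad X_0=N[C]\setminus Z_0,\qquad Y_0=V\setminus(N[C]\cup Z_0).
\]
Then $|Z_0|\le\varepsilon\kappa/2$. Call an ordered pair of adjacent vertices \emph{crossing} if one is in $X_0$ and the other is in $Y_0$.

Consider adjacent vertices $x\in X_0$ and $y\in Y_0$. Since $y\notin N[C]$, the vertex $x$ is not in $C$. Thus $x$ has a neighbor in $C$, which implies $x\notin S$. Also $y\notin S$, since otherwise $x$ would be in $D$. As $y\notin U$, it has a neighbor in $S_0$, and this neighbor is not in $C$. So both vertices lie outside $S\cup U$. Moreover, if one of them is an $(i,j)$-leader and the other follows it, then round $j$ joins $C$ to another component.

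Next we show that the crossing pairs carry enough weight, even if no vertex may receive more than one unit. For $a\in X_0\cup Y_0$, let $h(a)$ be the sum of $w(u,a)$ over the crossing pairs $(u,a)$. We claim that
\begin{equation}
\label{eq:heads}
\sum_a\min\{1,h(a)\}\ge\varepsilon\kappa/2 .
\end{equation}
Let $Z_1=\{a:h(a)\ge1\}$. The claim is clear if $|Z_1|\ge\varepsilon\kappa/2$. Otherwise put $Z=Z_0\cup Z_1$, $X=X_0\setminus Z_1$, and $Y=Y_0\setminus Z_1$, so that $|Z|\le\varepsilon\kappa$. We have $|N[C]|>\kappa$ by the minimum degree, and $|V\setminus N[C]|>\kappa/4$ because $C$ is not wide. Hence $|X|,|Y|\ge\kappa/5$, and Theorem~\ref{thm:weights} gives $w(X,Y)\ge\varepsilon\kappa$. All this weight is counted in~\eqref{eq:heads}, because $h(a)<1$ on $X\cup Y$. The claim follows.

By~\eqref{eq:heads} we can choose numbers $0\le z(u,a)\le w(u,a)$ on the crossing pairs, with total exactly $\varepsilon\kappa/2$, such that $z(a):=\sum_u z(u,a)\le1$ for each $a$. By $(*)$, for each vertex $a$ in a crossing pair there is a subevent $A_a$ of ``$a$ is an $(i,j)$-leader'' with conditional probability exactly $1/\kappa$. Similarly there is a subevent $B_{ua}$ of ``$u$ follows $a$'' with conditional probability exactly $z(u,a)/4$. These events depend only on the random numbers of $a$ and $u$, respectively.

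Put $E_{ua}=A_a\cap B_{ua}$. Each of these events joins $C$ to another component, and their probabilities sum to $\sigma=\varepsilon/8$. We bound their pairwise intersections.
\begin{itemize}
\item Two events with the same leader and different followers contribute in total at most $\sum_a \frac1\kappa\cdot\frac12\bigl(z(a)/4\bigr)^2\le\sigma/8$.
\item Two events on four distinct vertices are independent, and these contribute at most $\sigma^2/2$.
\item Any other two events are disjoint, since together they would require two different states of one vertex.
\end{itemize}
By inclusion--exclusion, some $E_{ua}$ occurs with probability at least $\sigma-\sigma/8-\sigma^2/2\ge\varepsilon/10$.
\end{proof}

\begin{lemma}
\label{lem:color}
Let
\[
\delta(t)=\frac n\kappa\left(2000\,e^{-t}+t\,e^{-t/10^4}\right).
\]
A given color class contains a wide set with probability at least $1-\delta(t)$. It contains a connected dominating set with probability at least $1-\delta(t)-ne^{-t/2}$.
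\end{lemma}
\begin{proof}
A vertex is in $U$ with probability at most $(1-t/\kappa)^\kappa\le e^{-t}$. By Markov's inequality, $|U|>\varepsilon\kappa/4$ with probability at most $2000(n/\kappa)e^{-t}$.

Let $\Phi_j$ be the number of components of $G[S_j]$ if $|U|\le\varepsilon\kappa/4$ and no component is wide. Let $\Phi_j=0$ otherwise. Then $\mathbb E\,\Phi_0\le\mathbb E|L_0|=nt/\kappa$. A component that contains a wide set is wide, so $\Phi_{j-1}=0$ implies $\Phi_j=0$. A round creates no new components, and if it joins $f$ components to others, their number drops by at least $f/2$. Lemma~\ref{lem:merge} therefore gives $\mathbb E\,\Phi_j\le(1-\varepsilon/20)\,\mathbb E\,\Phi_{j-1}$. Hence
\[
\Pr[\Phi_t\ge1]\le(nt/\kappa)\,e^{-t/10^4}.
\]
If $|U|\le\varepsilon\kappa/4$, then $S_0$ is nonempty, so $\Phi_t=0$ means that some component is wide. Thus, with probability at least $1-\delta(t)$, we have $|U|\le\varepsilon\kappa/4$ and $G[S_t]$ has a wide component $C$.

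Fix such a history, and let $y\notin N[C]$. At most $\kappa/4$ neighbors of $y$ are outside $N[C]$, at most $\varepsilon\kappa/4$ are in $U$, and none is in $C$. So at least $\kappa/2$ of them are in $N[C]\setminus(C\cup U)$, and these are outside $S_t$. By $(*)$, the probability that none of them is in $L_{t+1}$ is at most $(1-t/\kappa)^{\kappa/2}\le e^{-t/2}$. By a union bound over $y$, the connected set $C\cup(L_{t+1}\cap N[C])$ is dominating except with probability at most $ne^{-t/2}$.
\end{proof}

\subsection{Independent spanning trees and connected dominating sets}

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every $\kappa$-connected undirected graph on $n$ vertices and every root $s$, there is a low-high system of at least $c\kappa/\ln(2n/\kappa)$ spanning trees rooted at $s$. In particular, these trees are pairwise strongly independent.
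\end{theorem}
\begin{proof}
Let $t=\lceil c_0\ln(2n/\kappa)\rceil$, where $c_0$ is a sufficiently large absolute constant. Since $2n/\kappa>2$, we have $\delta(t)\le1/8$. Put $k=\lfloor\kappa/(12t)\rfloor$. If $k<4$, then $\kappa/\ln(2n/\kappa)$ is bounded by a constant, and one spanning tree suffices. So assume $k\ge4$. Then $\kappa\ge48t$, and for large $c_0$ we have
\[
\ln(4n)=\ln(2n/\kappa)+\ln(2\kappa)\le\kappa/18
\qquad\text{and}\qquad 2k+1\le\kappa/12 .
\]

Run Algorithm 2. By Lemma~\ref{lem:color} and Markov's inequality, with probability at least $3/4$ at least $k/2$ of the colors contain wide sets. By Hoeffding's inequality, a given vertex has fewer than $\kappa/3$ idle neighbors with probability at most $e^{-\kappa/18}\le1/(4n)$. So with probability at least $1/2$ there are at least $k/2$ disjoint wide sets, none containing an idle vertex, and every vertex has at least $\kappa/3$ idle neighbors. Fix such an outcome.

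Discard the wide set containing $s$, if there is one. At least $k/2-1\ge k/4$ sets remain. To each remaining set $C$ in turn, add an idle neighbor of $s$ that lies in $N[C]$ and has not been added to another set. There is such a vertex because $\kappa/3-\kappa/4>k$.

The enlarged sets are disjoint cores, and each covers all but at most $\kappa/4$ vertices. Every vertex has at least $\kappa/3-k-1\ge\kappa/4+k$ free neighbors. Theorem~\ref{thm:cores}, with $b=\kappa/4$, gives a low-high system of at least $k/4\ge\kappa/(96t)$ trees. They are pairwise strongly independent by Lemma~\ref{lem:lh}.
\end{proof}

\begin{theorem}
\label{thm:cds}
There is an absolute constant $c>0$ such that the vertex set of every $\kappa$-connected graph on $n$ vertices can be partitioned into at least $c\kappa/\ln n$ connected dominating sets.
\end{theorem}
\begin{proof}
Take $t=\lceil c_0\ln(2n)\rceil$, with $c_0$ large enough that $\delta(t)+ne^{-t/2}\le1/8$. If $\kappa<12t$, the single set $V$ suffices. Otherwise run Algorithm 2. By Lemma~\ref{lem:color} and Markov's inequality, with probability at least $3/4$ at least $k/2\ge\kappa/(48t)$ colors contain connected dominating sets. Add all remaining vertices to one of these sets. It stays connected because it was dominating.
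\end{proof}

Both constructions succeed with constant probability, and success is checked by computing the components of the color classes and their neighborhoods. With the remark in Section~\ref{sec:weights}, they take expected polynomial time.

\section{Cores in Flow Graphs}
\label{sec:directed}

In a flow graph, joining two parts of a dominating set can require a long path, so copying along one arc does not suffice. We instead construct small cores one at a time. The repeated merging of strong components below is modeled on optimum-branching algorithms~\cite{edmonds}.

Let $G$ be a $\kappa$-connected flow graph with $\kappa\ge4$. Let $Q\subseteq V\setminus\{s\}$ be a set of at most $\kappa/4$ forbidden vertices, and put $\lambda=2\ln(32n/\kappa)$. A \emph{source} of a directed graph is a strong component with no entering arc.

\alg{Algorithm 3: Construction of a Small Core Avoiding $Q$}{
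\begin{description}
\item[Step 1:] Find $D\subseteq V\setminus(Q\cup\{s\})$ with $|D|\le4\lambda n/\kappa$ such that the set $U$ of vertices other than $s$ with no in-neighbor in $D$ has $|U|\le\kappa/8$. Set $S=D$.
\item[Step 2:] While $G[S\cup\{s\}]$ has a source other than $\{s\}$, do the following round.
\begin{description}
\item[Step 2a:] Label $s$ by $\{s\}$. Label each $v\notin U\cup\{s\}$ by a source of $G[S\cup\{s\}]$ that reaches, within that graph, an in-neighbor of $v$ in $D$.
\item[Step 2b:] For each source $C\ne\{s\}$, find a shortest path that ends in $C$, avoids $Q$, starts at a vertex with a label other than $C$, and has all its internal vertices labeled $C$.
\item[Step 2c:] Add the vertices of these paths, other than $s$, to $S$.
\end{description}
\end{description}}

\begin{lemma}
\label{lem:small}
Algorithm 3 produces a core that avoids $Q$, covers all but at most $\kappa/8$ vertices of $V\setminus\{s\}$, and has $O((n/\kappa)\log(2n/\kappa))$ vertices.
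\end{lemma}
\begin{proof}
Each $v\ne s$ has at least $\kappa-1-\kappa/4\ge\kappa/2$ in-neighbors outside $Q\cup\{s\}$. Put each vertex outside $Q\cup\{s\}$ into $D$ independently with probability $\min\{1,\lambda/\kappa\}$. Then $\mathbb E|D|\le\lambda n/\kappa$ and $\mathbb E|U|\le ne^{-\lambda/2}=\kappa/32$. By Markov's inequality, $D$ satisfies Step 1 with probability at least $1/2$.

Consider a round with $f$ sources other than $\{s\}$. Let $C$ be one of them, let $n_C$ be the number of vertices labeled $C$, and choose $z\in C$. Among $\kappa$ internally disjoint paths from $s$ to $z$, at least $\kappa/2$ have no internal vertex in $Q\cup U$. On each of these, take the part that begins at the last vertex before $z$ whose label is not $C$. Such a vertex exists because $s$ is one. The interiors of these parts are disjoint and are labeled $C$, so one of them has at most $2n_C/\kappa$ vertices. Thus Step 2b succeeds, and the round adds at most $2n/\kappa+f$ vertices to $S$.

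After the round, every vertex of $S$ is reachable in $G[S\cup\{s\}]$ from an old source. Hence every new source contains an old one. An old source $C\ne\{s\}$ is now reachable from a different old source, namely the label of the first vertex on its path. So a new source that contains $C$ contains at least two old sources. Neither is $\{s\}$, since no arc enters $s$. Thus each round at least halves $f$.

Initially $f\le|D|$, so there are at most $1+\log_2|D|$ rounds. At the end $\{s\}$ is the only source, so $S$ is a core. It contains $D$ and therefore covers every vertex outside $U\cup\{s\}$. Its size is at most
\[
3|D|+\frac{2n}{\kappa}\,(1+\log_2|D|)=O\!\left(\frac n\kappa\log\frac{2n}\kappa\right).\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:directed}
There is an absolute constant $c>0$ such that every $\kappa$-connected flow graph on $n$ vertices has a low-high system of at least $c\kappa^2/(n\ln(2n/\kappa))$ spanning trees.
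\end{theorem}
\begin{proof}
Let $\ell\ge1$ be the size bound of Lemma~\ref{lem:small}, and put $k=\lfloor\kappa/(4\ell)\rfloor$. If $k=0$, one tree suffices. Otherwise $\kappa\ge4$. Run Algorithm 3 $k$ times, each time letting $Q$ be the union of the earlier cores. The $k$ cores are disjoint and have at most $\kappa/4$ vertices in all. Every $v\ne s$ therefore has at least $3\kappa/4-1\ge\kappa/8+k$ free in-neighbors. Theorem~\ref{thm:cores}, with $b=\kappa/8$, gives $k\ge\kappa/(8\ell)$ trees.
\end{proof}

\section{Applications and Open Problems}
\label{sec:remarks}

A low-high system certifies its own independence. A checker verifies that the parents of each vertex are distinct in-neighbors, and then verifies~\eqref{eq:lh} for each pair of trees. For $k\ge2$ these inequalities also rule out cycles in the parent functions. On a graph with $m$ arcs the check takes $O(m+k^2n)$ time, and it proves that the flow graph is $k$-connected. This extends the certificate of~\cite{gt} for a flat dominator tree to the values of $k$ given by Theorems~\ref{thm:main} and~\ref{thm:directed}.

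Every connected dominating set meets every vertex separator, so a noncomplete graph of connectivity $\kappa$ has at most $\kappa$ disjoint such sets. Theorem~\ref{thm:cds} thus gives a randomized $O(\log n)$-approximation algorithm for partitioning a graph into the maximum number of connected dominating sets.

The main open problem is still the Itai--Zehavi conjecture. The logarithm in Theorem~\ref{thm:main} arises because a round of Algorithm 2 gives a color only a constant chance of crossing a given bottleneck, and a graph can have order $n/\kappa$ bottlenecks. We have not been able to remove it. We close with three weaker questions.
\begin{itemize}
\item[(1)] Is there a function $f$, not depending on $n$, such that every $f(k)$-connected undirected graph has $k$ independent spanning trees? We do not know this even for $k=5$.
\item[(2)] Does every $\kappa$-connected graph of maximum degree $\Delta$ have $\Omega(\kappa/\log\Delta)$ disjoint connected dominating sets? The corresponding bound holds for dominating sets that need not be connected~\cite{fhks}.
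\item[(3)] Does every $\kappa$-connected flow graph have $\kappa/(\log n)^{O(1)}$ independent spanning trees? Theorem~\ref{thm:directed} gives more than two only when $\kappa=\Omega(\sqrt{n\log n})$.
\end{itemize}

\end{document}
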